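\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{EQ}{Existence Question}

\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\bu{\mathbf{u}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Prism fans and toric vector bundles]{Prism fans, vertical lines, and toric vector bundles of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no computer calculation and no division into cases, of Payne's theorem that some complete toric threefolds carry no nontrivial toric vector bundle of rank at most three. The same argument works with three replaced by any positive integer. We write down a fan with the combinatorial type of a prism, and find a nowhere vanishing section of the bundle by showing that one piecewise-linear function is monotone along vertical lines.
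\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a toric variety over a field $k$, with dense torus $T$. A toric vector bundle on $X$ is a $T$-equivariant vector bundle, and it is called trivial if its underlying vector bundle is trivial. Projective toric varieties have many nontrivial toric line bundles, but a complete toric variety may have none. Prompted by Totaro's work on the resolution property \cite{Totaro04}, Payne took up the following problem \cite{Payne09}.

\begin{EQ}
Is there a nontrivial toric vector bundle on every complete toric variety of positive dimension?
\end{EQ}

Complete toric threefolds with trivial Picard group were found by Eikelberg \cite{Eikelberg92} and Fulton \cite[pp.~25--26, 72]{Fulton93}, whose fans are a deformed triangular prism and a deformed cube. Deforming the cube further, Payne obtained a threefold on which all toric vector bundles of rank at most three are trivial \cite[Theorem~1.1]{Payne09}. His proof has two parts. He shows that such a bundle has trivial equivariant Chern class, using a theory of branched covers of fans and a computer search through $279{,}936$ monodromy representations. He also classifies, case by case, the bundles of rank two and three with trivial Chern class.

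Cristancho has recently extended the second part to higher rank, for bundles with trivial Chern class and affinely independent Chern roots \cite{Cristancho26}. In the other direction, Perling and Schr\"oer showed that, over an infinite field, every complete toric threefold has nontrivial vector bundles of rank three if equivariance is not required \cite{PerlingSchroer}.

Here we prove Payne's theorem directly. It is the case $r=3$ of the following statement.

\begin{thm} \label{main}
For every positive integer $r$, and over any field, there is a complete toric threefold on which every toric vector bundle of rank at most $r$ is trivial.
\end{thm}

\noindent We know of no earlier computer-free proof for $r = 3$, and of no earlier proof at all for $r \geq 4$. Our examples are larger than Payne's: for $r=3$ the fan has $66$ rays, where his has eight. They also depend on $r$, so the Existence Question remains unanswered.

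\vspace{5 pt}

The fan has a top cone $\sigma_+$, a bottom cone $\sigma_-$, and a belt of four-sided cones $\beta_t$ between them. Only two of its features matter.
\begin{enumerate}
\item The planes spanned by the upper and lower facets of $\beta_t$ share a vector $p_t$, and no plane contains three of the $p_t$. For a bundle of bounded rank, this forces the weights on $\sigma_+$, on $\sigma_-$, and on at least one $\beta_t$ to coincide.
\item The walls between neighboring cones of the belt are vertical. Because of this, a local section whose weight has the largest vertical slope extends to a global section, which turns out to vanish nowhere.
\end{enumerate}
The theorem then follows by induction on the rank. We quote only two standard facts: a toric vector bundle on an affine toric variety has a frame of $T$-eigensections, and $H^1(X,\O_X) = 0$ for a complete toric variety $X$.

The functions $\Psi_e$ that we use to follow sections from cone to cone are not new. They are the values of the piecewise-linear valuation of Kaveh and Manon \cite{KavehManon}, and they carry the same information as Payne's interpolation of Klyachko's filtrations \cite[Section~4.2]{Payne09}. We prove the little that we need about them. The plan of splitting off a nowhere vanishing section and inducting on the rank follows the proof by Hering, Musta\c{t}\u{a}, and Payne that a toric vector bundle on a complete toric variety is trivial if it is trivial on each invariant curve \cite{HMP10}.

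\begin{example}[Rank one]
A toric line bundle is given by a function $\Psi$ that is linear on each cone, say equal to $u_\pm$ on $\sigma_\pm$ and to $w_t$ on $\beta_t$. Then $u_+(p_t) = w_t(p_t) = u_-(p_t)$ for each $t$, so $u_+ = u_-$. Every ray of the fan lies in $\sigma_+$ or $\sigma_-$, so $\Psi$ is linear and the bundle is trivial.
\end{example}

\section{Prism fans} \label{fans}

Let $N = \Z^3$, with dual lattice $M$. We call the direction $(0,0,1)$ vertical. Fix an integer $n \geq 2$, put $K = 2n^3$, and for integers $-n \leq t \leq n$ let
\[
a_t = (t,\ t^2-1,\ t^3+K) \quad \mbox{ and } \quad b_t = (t,\ t^2-1,\ t^3-K).
\]
We read the indices cyclically, so $a_{n+1}$ and $b_{n+1}$ stand for $a_{-n}$ and $b_{-n}$. Define the cones
\[
\sigma_+ = \< a_{-n}, \ldots, a_n \>, \qquad \sigma_- = \< b_{-n}, \ldots, b_n \>, \qquad \beta_t = \< a_t, a_{t+1}, b_t, b_{t+1} \>,
\]
and write $\tau_t^+ = \< a_t, a_{t+1} \>$ and $\tau_t^- = \< b_t, b_{t+1} \>$. The figure shows the vertical strip through the four generators of $\beta_t$.

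\begin{center}
\begin{picture}(160,120)(-30,-10)
\put(0,-5){\line(0,1){110}}
\put(100,-5){\line(0,1){110}}
\put(0,20){\line(5,1){100}}
\put(0,60){\line(5,1){100}}
\put(0,20){\circle*{3}}
\put(0,60){\circle*{3}}
\put(100,40){\circle*{3}}
\put(100,80){\circle*{3}}
\put(-5,20){\makebox(0,0)[r]{$b_t$}}
\put(-5,60){\makebox(0,0)[r]{$a_t$}}
\put(105,40){\makebox(0,0)[l]{$b_{t+1}$}}
\put(105,80){\makebox(0,0)[l]{$a_{t+1}$}}
\put(50,92){\makebox(0,0){$\sigma_+$}}
\put(50,50){\makebox(0,0){$\beta_t$}}
\put(50,8){\makebox(0,0){$\sigma_-$}}
\end{picture}
\end{center}

\begin{lem} \label{fan}
The cones $\sigma_+$, $\sigma_-$, and $\beta_{-n}, \ldots, \beta_n$ are the maximal cones of a complete fan $\Delta_n$. Every vertical line in $N_\R$ is the union of a downward half-line in $\sigma_-$, a segment in some $\beta_t$, and an upward half-line in $\sigma_+$.
\end{lem}

\begin{proof}
The $a_t$ have positive last coordinate, so $\sigma_+$ is strongly convex. For $-n \leq i<j<l \leq n$ we have
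\[
\det(a_i,a_j,a_l) = (j-i)(l-i)(l-j)\,(K + ijl + i + j + l) > 0,
\]
because $K > n^3+3n$. Hence the facets of $\sigma_+$ are the $\tau_t^+$. Replacing $K$ by $-K$ shows that $\sigma_-$ is strongly convex, with facets $\tau_t^-$.

Now project along the vertical direction. Both $a_t$ and $b_t$ map to $(t,t^2-1)$. These points are the successive vertices of a convex polygon with the origin in its interior, so the cones $S_t$ over its edges form a complete fan in $\R^2$. It also follows that $\sigma_\pm$ contains $(0,0,\pm 1)$. The facets $\tau_t^+$ and $\tau_t^-$ project bijectively onto $S_t$, and they cut each vertical line over $S_t$ into three pieces. These are its intersections with $\sigma_-$, $\beta_t$, and $\sigma_+$. So our cones cover $N_\R$, and any two meet in a common face: $\sigma_+ \cap \sigma_- = 0$, $\sigma_\pm \cap \beta_t = \tau_t^\pm$, neighboring belt cones meet in a facet $\<a_t,b_t\>$, and other pairs of belt cones meet in $0$.
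\end{proof}

For each of the $2n$ integers $-n \leq t < n$, the vector
\[
p_t = a_{t+1} - a_t = b_{t+1} - b_t = (1,\ 2t+1,\ 3t^2+3t+1)
\]
lies in the linear span of $\tau_t^+$ and in that of $\tau_t^-$.

\begin{lem} \label{separate}
If $n > r(2r-1)$ and $\bu \subset M$ has at most $2r$ elements, then the elements of $\bu$ take distinct values at some $p_t$.
\end{lem}

\begin{proof}
If $u \neq u'$, then $(u-u')(p_t)$ is a nonzero polynomial in $t$ of degree at most two. So at most $2\binom{2r}{2} < 2n$ values of $t$ are excluded.
\end{proof}

\section{From sections to piecewise-linear functions} \label{sections}

Let $\E$ be a toric vector bundle on a complete toric variety $X = X(\Delta)$, and let $E$ be the $k$-vector space of invariant sections of $\E$ over $T$. For each maximal cone $\sigma$, the restriction of $\E$ to the affine chart $U_\sigma$ has a frame of $T$-eigensections \cite[Proposition~2.1.1]{Klyachko90}. (Lift an eigenbasis of the fiber at the fixed point to eigensections. The locus where they fail to be a frame is closed, invariant, and misses the fixed point, so it is empty.) Thus there are a basis $\{e_i\}$ of $E$ and elements $u_i \in M$ such that
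\[
\mbox{the sections } \chi^{-u_i} e_i \mbox{ form a frame of } \E \mbox{ over } U_\sigma.
\]
Fix such a choice for each $\sigma$. We call the $u_i$ the weights on $\sigma$, and write $\bu(\sigma)$ for the set of weights, ignoring multiplicities. For a nonzero $e = \sum c_i e_i$ in $E$, let $\bu_e(\sigma) = \{ u_i \ | \ c_i \neq 0 \}$, and put
\[
\Psi_e(v) = \min \{ w(v) \ | \ w \in \bu_e(\sigma) \} \quad \mbox{ for } v \in \sigma.
\]

\begin{lem} \label{dictionary}
This formula defines a function $\Psi_e$ on $N_\R$. Moreover, the following hold for maximal cones $\sigma$ and $\sigma'$, and for $u \in M$.
\begin{enumerate}
\item If $\Psi_e = u$ on a face $\tau \preceq \sigma$, then some element of $\bu_e(\sigma)$ agrees with $u$ on the linear span of $\tau$.
\item Each weight on $\sigma$ agrees with some weight on $\sigma'$ on the linear span of $\sigma \cap \sigma'$.
\item If $\Psi_e = u$ on all of $N_\R$, then $\chi^{-u} e$ extends to a nowhere vanishing section of $\E$.
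\end{enumerate}
\end{lem}

\begin{proof}
Let $\{\chi^{-u'_j} e'_j\}$ be the frame over $U_{\sigma'}$, and write $e_i = \sum_j g_{ij} e'_j$, with $g_{ij} \in k$. The transition matrix between the two frames has entries $g_{ij} \chi^{u'_j - u_i}$, and these are regular on $U_{\sigma \cap \sigma'}$. So $u'_j \geq u_i$ on $\sigma \cap \sigma'$ whenever $g_{ij} \neq 0$. If $e'_j$ occurs in $e$, then $c_i g_{ij} \neq 0$ for some $i$. Hence, on $\sigma \cap \sigma'$, the minimum over $\bu_e(\sigma')$ is at least the minimum over $\bu_e(\sigma)$. By symmetry the two are equal, and $\Psi_e$ is well defined.

In (1), the cone $\tau$ is covered by the finitely many subspaces $\ker(w-u)$, for $w \in \bu_e(\sigma)$, so one of them contains $\tau$. For (2), note that $\Psi_{e_i} = u_i$ on $\sigma$, and apply (1) to the face $\sigma \cap \sigma'$ of $\sigma'$. In (3), the coordinates of $\chi^{-u}e$ in the frame over $U_\sigma$ are $c_i \chi^{u_i - u}$. They are regular, since $u_i \geq u$ on $\sigma$ when $c_i \neq 0$, and one of them is a nonzero constant, by (1) with $\tau = \sigma$.
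\end{proof}

\section{Threefolds whose toric vector bundles of bounded rank are trivial} \label{proof}

Fix a positive integer $r$ and an integer $n > r(2r-1)$, and let $X = X(\Delta_n)$. For instance, when $r = 3$ we may take $n = 16$.

\begin{prop} \label{eigensection}
Every nonzero toric vector bundle of rank at most $r$ on $X$ has a nowhere vanishing $T$-eigensection.
\end{prop}

\begin{proof}
Let $\bu = \bu(\sigma_+) \cup \bu(\sigma_-)$. By Lemma~\ref{separate}, we may choose $t$ so that the elements of $\bu$ take distinct values at $p = p_t$. Write $\beta = \beta_t$ and $\tau^\pm = \tau_t^\pm$.

\vspace{5 pt}

\emph{Step 1. We have $\bu(\sigma_+) = \bu(\sigma_-) = \bu$ and $\bu(\beta) \subset \bu$.} Since $p$ lies in the spans of both $\tau^+$ and $\tau^-$, Lemma~\ref{dictionary}(2) shows that $\bu(\sigma_+)$, $\bu(\beta)$, and $\bu(\sigma_-)$ have the same set of values at $p$. So $\bu(\sigma_+) = \bu(\sigma_-)$, by the choice of $p$. A weight $w$ on $\beta$ agrees with some $u_+ \in \bu$ on the span of $\tau^+$, and with some $u_- \in \bu$ on the span of $\tau^-$. Then $u_+(p) = u_-(p)$, so $u_+ = u_-$. Since $\tau^+$ and $\tau^-$ together span $N_\R$, we get $w = u_+$.

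\vspace{5 pt}

Call $w(0,0,1)$ the slope of $w \in M$, and choose $u \in \bu$ of largest slope. Since $u$ is a weight on $\sigma_+$, there is a basis vector $e \in E$ with $\Psi_e = u$ on $\sigma_+$. By Lemma~\ref{dictionary}(3), it suffices to show that
\[
\delta = \Psi_e - u
\]
vanishes identically.

\vspace{5 pt}

\emph{Step 2. The function $\delta$ is nonincreasing as one moves up any vertical line.} Neighboring belt cones share a facet whose span contains $(0,0,1)$. By Lemma~\ref{dictionary}(2), the set of slopes of the weights is therefore the same on every belt cone as on $\beta$. By Step~1, no weight on any maximal cone has larger slope than $u$. So on each maximal cone $\delta$ is a minimum of linear functions of nonpositive slope, and the claim follows. Since every vertical line ends in $\sigma_+$, where $\delta = 0$, we conclude that $\delta \geq 0$ everywhere.

\vspace{5 pt}

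\emph{Step 3. The function $\delta$ vanishes on $\sigma_-$.} We have $\Psi_e = u$ on the face $\tau^+$ of $\beta$. By Lemma~\ref{dictionary}(1), some $w \in \bu_e(\beta) \subset \bu$ satisfies $w(p) = u(p)$, and then $w = u$ by the choice of $p$. Thus $\delta \leq 0$ on $\beta$, and so $\delta = 0$ on $\beta$. In particular, $\Psi_e = u$ on the face $\tau^-$ of $\sigma_-$. The same argument now gives $u \in \bu_e(\sigma_-)$, and $\delta = 0$ on $\sigma_-$.

\vspace{5 pt}

On every vertical line, $\delta$ is monotone and vanishes near both ends. Hence $\delta = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The threefold $X$ is complete, by Lemma~\ref{fan}. Let $\E$ be a toric vector bundle on $X$ of rank $s \leq r$. We show that $\E$ is trivial by induction on $s$, starting from $s = 0$. If $s > 0$, the section given by Proposition~\ref{eigensection} spans a $T$-stable line subbundle, so there is an exact sequence of vector bundles
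\[
0 \rightarrow \O_X \rightarrow \E \rightarrow \F \rightarrow 0
\]
in which $\F$ is toric of rank $s-1$. By induction, $\F \cong \O_X^{\oplus (s-1)}$. Since $H^1(X,\O_X) = 0$ on every complete toric variety (see \cite[Section~7]{Danilov78} or \cite[Section~3.5]{Fulton93}), the sequence splits, and $\E \cong \O_X^{\oplus s}$.
\end{proof}

\begin{remk}
The evaluation map $H^0(X,\E) \otimes \O_X \rightarrow \E$ is then an equivariant isomorphism. So $\E$ is also trivial in the equivariant sense: it is a direct sum of copies of $\O_X$, each twisted by a character.
\end{remk}

\begin{remk}
We never had to show in advance that $\E$ has trivial Chern class. On all but one of the belt cones, only the slopes of the weights entered the argument. This is what allows $r$ to be large. Gharib and Karu showed that a complete fan having a maximal cone with $m$ facets carries a nontrivial multivalued conewise linear function of degree $2^{m-1}$ \cite[Section~2]{GharibKaru12}; this part of their paper is not affected by its corrigendum. Every complete fan in $\R^3$ has a maximal cone with at most five facets. So, from rank sixteen on, compatibility of the weights along faces cannot by itself exclude nontrivial Chern classes on any complete toric threefold.
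\end{remk}

\end{document}
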